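# A short path from A to B to Z

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jackson and Zhang proved that two intervals of monoid varieties, one between $B_2^1$ and $A_2^1$ and one between the Zimin monoid and $B_2^1$, have the cardinality of the continuum. They also proved that neither lower variety is finitely based relative to the upper one. We give one short, self-contained proof of all four statements, using an explicit family of words and no hypergraphs. The same proof shows that the second inclusion in a question of Lee, which their paper left open, is strict.

## 1. Introduction

All varieties are monoid varieties. Consider the six-element monoids

$$B_2^1=\langle a,b\mid aba=a,\ bab=b,\ a^2=b^2=0\rangle=\{0,1,a,b,ab,ba\},$$

$$A_2^1=\langle c,d\mid cdc=c,\ dcd=d,\ c^2=0,\ d^2=d\rangle=\{0,1,c,d,cd,dc\}.$$

For a finite or infinite word $w$, the monoid $M(w)$ consists of $0$ and the finite factors (contiguous subwords) of $w$, including the empty word $1$. The product of two factors is their concatenation if that is a factor, and $0$ otherwise. The Zimin words are $z_0=t_0$ and $z_{m+1}=z_mt_{m+1}z_m$, and $z_\infty$ is their limit.

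Let $\mathbf A,\mathbf B,\mathbf Z$ be the varieties generated by $A_2^1$, $B_2^1$, $M(z_\infty)$, respectively. Write $[\![\sigma]\!]$ for the variety defined by an identity $\sigma$, and put $\mathbf C=[\![x^2y\approx yx^2]\!]$.

**Theorem.** *Let $(\mathbf L,\mathbf U)$ be any of the pairs*

1. $(\mathbf B,\ \mathbf A\cap[\![x^2y^2\approx y^2x^2]\!])$,
2. $(\mathbf Z,\ \mathbf B\cap\mathbf C)$,
3. $(\mathbf B\cap\mathbf C,\ \mathbf A\cap\mathbf C)$.

*Then the interval $[\mathbf L,\mathbf U]$ contains continuum many varieties, and no set of identities in finitely many letters defines $\mathbf L$ within $\mathbf U$. In particular, no finite set of identities defines $\mathbf B$ within $\mathbf A$, or $\mathbf Z$ within $\mathbf B$.*

### Previous results

The cardinality statements for pairs 1 and 2, together with the last sentence, are the two main theorems of Jackson and Zhang [3, Theorems 1 and 2]. They answer questions of Lee [4]. I know of no other proof of them.

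The two theorems are proved in [3] by different methods. For the first, monoids are built from 3-uniform hypergraphs and compared through colouring arguments. That proof depends on the Erdős–Hajnal theorem on hypergraphs of large girth and chromatic number. For the second, the finite basis statement uses seven families of isoterms and a long case analysis.

Lee [4, Question 7.5] also asked whether the inclusions $\mathbf Z\subseteq\mathbf B\cap\mathbf C\subseteq\mathbf A\cap\mathbf C$ are strict. Only the first is settled in [3].

### What is new

One construction and four short lemmas prove all parts of the theorem, with no appeal to outside results. The separating monoids are explicit: the one that rules out a relative basis in $r$ letters has $O(r^2)$ elements. Both finite basis statements come from a single isoterm criterion, Lemma 3. Pair 3 needs no extra work and settles the second inclusion in Lee's question. I have not found this result in the literature.

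### Sources of ideas

Our words use the overlapping pattern of Lee and of Lee and Zhang [5]; see [2, §2.5]. Jackson and Lee [2, §3.1] used this pattern to find continuum many subvarieties of the variety of $M(xyxy)$. Step 2 of our Lemma 1 and our Lemma 2 adapt their arguments. Their proof starts from $xyxy$ being an isoterm, which fails for $\mathbf A$ and $\mathbf B$; Step 1 of Lemma 1 overcomes this. The alternation test (F2), and the use of words with no repeated factor of length two, also appear in [3].

## 2. Standard facts

For a set $P$ of letters, $u[P]$ is the word obtained from $u$ by deleting all letters outside $P$, and $|u|_P$ is its length. We omit braces when listing letters. A word $u$ is an *isoterm* for a variety if the variety satisfies $u\approx v$ only when $v=u$. Factors of isoterms are isoterms.

A monoid identity remains valid when a letter is deleted from both sides. The two sides of any identity of $\mathbf A$, $\mathbf B$ or $\mathbf Z$ contain the same letters, because these varieties contain the monoid $\{0,1\}$.

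The following facts are well known, and we prove them for completeness. The first part of (F1) is from [1, Lemma 3.3], and the inclusion $\mathbf Z\subseteq\mathbf B$ is due to M. Sapir [6].

**(F1)** *Let $\mathbf V$ be $\mathbf A$ or $\mathbf B$. If all finite factors of $w$ are isoterms for $\mathbf V$, then $M(w)\in\mathbf V$. If $w$ is square-free, then $M(w)\in\mathbf C$.*

Suppose $\mathbf V$ satisfies $u\approx v$, and an assignment $\theta$ into $M(w)$ gives one side, say $u$, a nonzero value. Then $\theta$ replaces the letters by words, $\theta(u)$ is a factor of $w$, and $\mathbf V$ satisfies $\theta(u)\approx\theta(v)$. Hence $\theta(v)=\theta(u)$. If $w$ is square-free, every square in $M(w)$ is $0$ or $1$.

For disjoint sets $P,Q$ of letters, say that $(P,Q)$ *alternates* in $u$ if $u[P\cup Q]$ is nonempty and its letters belong in turn to $P,Q,P,Q,\dots$.

**(F2)** *If $\mathbf B$ satisfies $u\approx v$ and $(P,Q)$ alternates in $u$, then $(P,Q)$ alternates in $v$, and $|v|_P-|v|_Q=|u|_P-|u|_Q$.*

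Send $P$ to $a$, $Q$ to $b$, and all other letters to $1$. A word takes the value $a$ exactly when $(P,Q)$ alternates in it with difference $1$. It takes the value $ab$ exactly when $(P,Q)$ alternates in it with difference $0$.

**(F3)** *If every letter of $u$ occurs exactly twice, then $\mathbf B$ satisfies $u\approx u^2$. If every letter of $u$ occurs at least twice, then $\mathbf Z$ satisfies $u\approx u^2$. Also, $\mathbf B$ satisfies $x^2y^2\approx y^2x^2$, and $\mathbf Z\subseteq\mathbf C$.*

In the first case, a nonzero value of $u$ in $B_2^1$ is a product of an even number of generators. So all values lie among the commuting idempotents $0,1,ab,ba$.

In $z_\infty$, any two occurrences of a letter enclose a letter of higher index. So every nonempty factor has a letter that occurs only once. In the second case, $u$ therefore takes only the values $0$ and $1$ in $M(z_\infty)$. Taking $u=x^2$ in the two cases gives the last sentence.

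**(F4)** $\mathbf Z\subseteq\mathbf B\subseteq\mathbf A$.

Suppose $\mathbf B$ satisfies $z_m\approx v$. Deleting $t_0$ from $z_m$ leaves a renamed copy of $z_{m-1}$, or the empty word if $m=0$. By induction, deleting $t_0$ from $v$ leaves the same word. Now (F2), with $P=\{t_0\}$ and $Q=\{t_1,\dots,t_m\}$, gives $v=z_m$. Thus $\mathbf Z\subseteq\mathbf B$ by (F1).

For the second inclusion, take the submonoid of $A_2^1\times A_2^1$ generated by $(c,d)$ and $(d,c)$. Collapsing the ideal of pairs with a zero coordinate gives $B_2^1$.

## 3. The words

Let $k\in\{1,2\}$ and $n\ge2$, and put $N=kn$. Start with the *chain*

$$x_0\,(x_1x_0)(x_2x_1)\cdots(x_{N+1}x_N)\,x_{N+1}.$$

Insert a letter $y$ in the middle of the bracket $(x_{i+1}x_i)$ whenever $n$ divides $i$. Call the result $w_{k,n}$. For example,

$$w_{1,3}=x_0\,(x_1yx_0)(x_2x_1)(x_3x_2)(x_4yx_3)\,x_4,$$

$$w_{2,2}=x_0\,(x_1yx_0)(x_2x_1)(x_3yx_2)(x_4x_3)(x_5yx_4)\,x_5.$$

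In $w=w_{k,n}$, each $x_i$ occurs twice and $y$ occurs $k+1$ times. Two further properties can be read off from the definition.

**(W1)** $w[x_i,x_{i+1}]=(x_ix_{i+1})^2$, and $w[x_i,x_j]=x_i^2x_j^2$ for $j\ge i+2$.

**(W2)** Adjacent letters of $w$ are different, and no factor of length two occurs twice.

By (W2), $w$ is square-free. Also, if a substitution maps a word $u$ to a factor of $w$, then it maps each repeated letter of $u$ to a single letter or to $1$.

**Lemma 1.** *The word $w_{1,n}$ is an isoterm for $\mathbf A$, and $w_{2,n}$ is an isoterm for $\mathbf B$.*

*Proof.* Let $w=w_{k,n}$, and suppose $w\approx v$ holds in the variety in question. In both cases it holds in $\mathbf B$, so (F2) applies. By (W1),

$$v[x_i,x_{i+1}]=(x_ix_{i+1})^h\qquad(0\le i\le N).\tag{1}$$

The exponent $h\ge1$ does not depend on $i$, since consecutive pairs share a letter. For $e\in\{0,1\}$, the word $w$ also has the following alternations:

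$$\begin{aligned}
k=1:&\quad w[x_e,y]=x_e\,y\,x_e\,y, & w[x_{n+e},y]&=y\,x_{n+e}\,y\,x_{n+e};\\
k=2:&\quad w[x_e,x_{2n+e},y]=x_e\,y\,x_e\,y\,x_{2n+e}\,y\,x_{2n+e}, & w[x_{n+e},y]&=y\,x_{n+e}\,y\,x_{n+e}\,y.
\end{aligned}\tag{2}$$

*Step 1: $h=2$ and $|v|_y=k+1$.*

If $k=2$, then (2) and (F2) give $2h-|v|_y=1$ and $|v|_y-h=1$. Hence $h=2$ and $|v|_y=3$.

If $k=1$, they give $|v|_y=h$. We have $h\ne1$, since otherwise $A_2^1$ would satisfy $x_0^2\approx x_0$. Suppose $h\ge3$. By (1), the first $x_2$ in $v$ precedes the second $x_1$, which precedes the third $x_0$. So $v[x_0,x_2]$ has a factor $x_2x_0$. Send $x_0$ to $cd$, $x_2$ to $dc$, and all other letters to $1$. Then $v$ takes the value $0$, while $w$ takes the value $(cd)^2(dc)^2=c$. This contradiction gives $h=2$.

*Step 2: deleting $y$ from $v$ gives the chain.*

Write $x_i'$ and $x_i''$ for the positions of the first and second $x_i$ in $v$. By (1),

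$$x_i'<x_{i+1}'<x_i''<x_{i+1}''.$$

These inequalities order every adjacent pair of the chain correctly, except that we still need $x_i''<x_{i+2}'$. If this failed, we would have $x_i'<x_{i+2}'<x_i''<x_{i+2}''$. Then $(x_i,x_{i+2})$ would alternate in $v$ but not in $w$, contrary to (F2).

*Step 3: each $y$ is in the right place.*

By Steps 1 and 2 and (F2), the equalities (2) hold with $v$ in place of $w$. They show that, for $0\le j\le k$, the $(j+1)$st $y$ lies after $x_{jn+1}'$ and before $x_{jn}''$. So it lies in the middle of the bracket $(x_{jn+1}x_{jn})$. Hence $v=w$. ∎

**Lemma 2.** *For $m,n\ge2$, the monoid $M(w_{k,m})$ satisfies $w_{k,n}\approx w_{k,n}^2$ if and only if $m\ne n$.*

*Proof.* If $m=n$, assigning each letter to itself violates the identity. Conversely, suppose an assignment $\theta$ violates it. Then $\theta(w_{k,n})$ is neither $0$ nor $1$, so it is a nonempty factor of $w_{k,m}$ in which every letter is repeated.

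This factor contains some $x_i$, since $yy$ is not a factor of $w_{k,m}$. It then contains both occurrences of $x_i$, and so by (W1) it contains $x_{i-1}$ and $x_{i+1}$, whenever these exist. Continuing in this way, it contains both occurrences of every $x_j$. Hence $\theta(w_{k,n})=w_{k,m}$.

By (W2), $\theta$ sends each letter to a letter or to $1$. No two letters go to the same letter, since no letter of $w_{k,m}$ occurs four times. So $\theta$ deletes some letters and renames the others. It suffices to show that it deletes none, for then comparing lengths gives $m=n$.

In $w_{k,n}$, the two occurrences of any $x_i$ enclose at most three letters. In $w_{k,m}$, any two occurrences of $y$ enclose at least $2m\ge4$ letters. Therefore $\theta(y)=y$. In both words, exactly two letters precede the first $y$ and exactly two follow the last $y$. So the end letters $x_0$ and $x_{kn+1}$ are not deleted.

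Suppose an intermediate $x_i$ is deleted. By (W1), all occurrences of $x_0,\dots,x_{i-1}$ in $w_{k,n}$ precede all occurrences of $x_{i+1},\dots,x_{kn+1}$. The chain of $w_{k,m}$ then splits into two nonempty words with no common letter. This is impossible: by (W1), each pair $x_j,x_{j+1}$ would have to lie in the same part. ∎

## 4. Identities in few letters

Let $S$ be a set of letters of a word $u$. Call $x\in S$ *$S$-loose in $u$* if at most one occurrence of $x$ in $u$ is adjacent to a letter of $S$. Call $u$ *thin* if every nonempty set $S$ of its letters contains an $S$-loose letter.

**Lemma 3.** *Every thin word $u$ is an isoterm for $\mathbf Z$.*

*Proof.* We claim that, for each set $S$ of letters of $u$, there is an injective homomorphism $\varphi\colon S^*\to\{t_0,t_1,\dots\}^*$ that maps every factor of $u$ lying in $S^*$ to a factor of $z_\infty$. We use induction on $|S|$, the case $S=\varnothing$ being trivial.

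Choose an $S$-loose letter $x$, put $R=S\setminus\{x\}$, and let $\varphi$ be given on $R^*$. Since $x$ is $S$-loose, there are factors $p,q\in R^*$ of $u$, possibly empty, such that every maximal run of letters from $S$ in $u$ either lies in $R^*$, equals $x$, or equals $pxq$.

Choose $m$ so that $\varphi(p)$, $\varphi(q)$ and all $\varphi(r)$ with $r\in R$ are factors of $z_m$. Write

$$z_m=\alpha\,\varphi(p)\,\beta=\gamma\,\varphi(q)\,\delta,\qquad\text{and set}\qquad\varphi(x)=\beta\,t_{m+1}\,\gamma.$$

Then $z_{m+1}=\alpha\,\varphi(pxq)\,\delta$, so the factor condition holds for $S$.

The letter $t_{m+1}$ occurs once in $\varphi(x)$ and in no $\varphi(r)$. Thus, in the image of any word over $S$, its occurrences locate the images of $x$. The pieces that remain are images of words over $R$, which are determined by induction. So $\varphi$ is injective, and the claim follows.

Now take $S$ to be the set of all letters of $u$. If $\mathbf Z$ satisfies $u\approx v$, then $v\in S^*$, and $\varphi(v)=\varphi(u)\ne0$ in $M(z_\infty)$. So $\varphi(v)=\varphi(u)$ as words, and $v=u$. ∎

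**Lemma 4.** *The monoid $M(w_{k,n})$ satisfies every identity of $\mathbf Z$ in at most $n/2$ letters.*

*Proof.* Let $u\approx v$ be such an identity, and let $\theta$ be an assignment into $M(w)$, where $w=w_{k,n}$. We may assume that one side, say $u$, has a nonzero value, so that $\theta(u)$ is a factor of $w$. After deleting letters from the identity, we may also assume that no letter is sent to $1$. We show that $u$ is thin. Lemma 3 then gives $u=v$, and hence $\theta(u)=\theta(v)$.

Let $S$ be a nonempty set of letters of $u$. A letter of $S$ that occurs only once is $S$-loose, so assume that all letters of $S$ are repeated. By (W2), $T=\theta(S)$ is a set of at most $n/2$ letters of $w$. If $s\in S$ and $\theta(s)$ is $T$-loose in $w$, then $s$ is $S$-loose in $u$. So it suffices to find a $T$-loose letter in $w$.

If $T=\{y\}$, take $y$. Otherwise, let $i$ be least with $x_i\in T$, and let $j\ge i$ be least with $x_j\in T$ and $x_{j+1},x_{j+2}\notin T$. Between $i$ and $j$, successive indices of letters in $T$ differ by at most two. Hence

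$$j-i\le2(|T|-1)\le n-2.\tag{3}$$

Suppose $i=j$. Adjacent $x$-letters of $w$ have indices differing by one or two, so the only letter of $T$ that can be adjacent to $x_i$ is $y$. Since $n\ge2$, at most one occurrence of $x_i$ is adjacent to $y$. Thus $x_i$ is $T$-loose.

Suppose $i<j$. From the definition of $w$:

- the neighbours of the first $x_i$ are $x_{i-2},x_{i-1}\notin T$, unless $i=0$ or $i\equiv1\pmod n$;
- the neighbours of the second $x_j$ are $x_{j+1},x_{j+2}\notin T$, unless $j=N+1$ or $j\equiv0\pmod n$.

If both exceptions occurred, the positive integer $j-i$ would equal $N+1$ or be congruent to $0$ or $-1$ modulo $n$. This contradicts (3). So one of $x_i,x_j$ has an occurrence with no neighbour in $T$. That letter occurs only twice, so it is $T$-loose. ∎

## 5. Proof of the theorem

Take $k=1$ for pairs 1 and 3, and $k=2$ for pair 2. For $n\ge2$, put $M_n=M(w_{k,n})$, and let $\sigma_n$ be the identity $w_{k,n}\approx w_{k,n}^2$.

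By (F3) and (F4), we have $\mathbf Z\subseteq\mathbf L\subseteq\mathbf U$, and $\mathbf L$ satisfies every $\sigma_n$. By Lemma 1, (W2) and (F1), every $M_n$ lies in $\mathbf U$. For pair 1, this uses the fact that $x^2y\approx yx^2$ implies $x^2y^2\approx y^2x^2$.

For $I\subseteq\{2,3,\dots\}$, let $\mathbf V_I$ be the variety generated by $\mathbf L$ and the monoids $M_n$ with $n\in I$. It lies in $[\mathbf L,\mathbf U]$. By Lemma 2, it satisfies $\sigma_n$ exactly when $n\notin I$. So the varieties $\mathbf V_I$ are pairwise distinct. There are only countably many identities, so the interval has cardinality exactly $2^{\aleph_0}$.

Finally, let $\Sigma$ be a set of identities of $\mathbf L$, each in at most $r$ letters, where $r\ge1$. They hold in $\mathbf Z$, and so by Lemma 4 they hold in $M_{2r}$. But $M_{2r}$ lies in $\mathbf U$ and violates the identity $\sigma_{2r}$ of $\mathbf L$. Hence $\Sigma$ does not define $\mathbf L$ within $\mathbf U$, or within any variety containing $\mathbf U$. ∎
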